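# Haglund–Haiman–Loehr type formulas for Koornwinder polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand every symmetric, nonsymmetric and relative Koornwinder polynomial, with all six parameters, as a sum over fillings of a rectangle. Each cell has one entry, and the weight of a filling is a Laurent monomial times a product of explicit local factors. A second formula uses at most 15 entries per box of the indexing weight $\mu$, so it has $n^{O(|\mu|)}$ terms, like the Haglund–Haiman–Loehr formula in type $A$. We deduce filling formulas for all type $C$ Macdonald polynomials and for the stationary distribution of the open-boundary multispecies ASEP of any rank.

## 1. Introduction

### Previous results

The Haglund–Haiman–Loehr formula [HHL] writes a type $A$ Macdonald polynomial as a sum over at most $n^{|\mu|}$ fillings, with product weights. Ram and Yip [RY] gave an alcove walk formula in all types, and Orr and Shimozono [OS] treated the Koornwinder case.

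Lenart [L1] compressed the type $A$ alcove walk formula to a filling formula, for regular weights. Formulas of this kind are now known for all partitions [CMW1, Ma]. He also obtained a type $C$ formula for $q=0$ and regular weights, as a first step towards an analogue of [HHL] beyond type $A$. See [L2, GL] for further results at $q=0$.

For general $q$, the best compression we know of is due to Colmenarejo, Gagnon and Ram [CGR]. It covers all relative Koornwinder polynomials and is a sum over *set-valued* tableaux. The authors note that it has "a significantly larger number of terms than the type $GL_n$ non-attacking fillings formula, which is a sum over tableaux with only one entry per box." The binomial and branching formulas of [Ok, vDE] are of a different kind: they treat the symmetric polynomials and use non-monomial bases.

Koornwinder polynomials govern the open-boundary multispecies ASEP [Ca, CGGW]. Tableau formulas for its stationary distribution are known in rank one [CMW2]. In higher rank, Mandelshtam and Valencia-Porras [MV] solved the case $\alpha=\beta=1$, $t=\gamma=\delta=0$, as a first step on the general problem.

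### New results

Let $E_\mu$, for $\mu\in\mathbb Z^n$, be the nonsymmetric Koornwinder polynomial. Let $T_wE_\mu$ be the relative polynomial attached to a signed permutation $w$. Put $|\mu|=\sum|\mu_i|$.

* **Theorem 1** expresses every $T_wE_\mu$ as a sum over single-valued fillings of at most $2n\max|\mu_i|$ cells, with at most $n+1$ choices per cell. The weights are products, and they are nonnegative on an explicit parameter region.
* **Theorem 2** gives a formula with product weights and at most $(n+1)^{15|\mu|}$ terms. The exponent is optimal up to the constant.
* **Corollaries 7 and 8** treat the symmetric polynomials and the ASEP. In particular, both restrictions in Lenart's type $C$ theorem, $q=0$ and regularity, are removed.

For $\mu=(n,n-1,\dots,1)$ there are $2^{(2/3+o(1))n^3}$ alcove walks. Theorem 1 has $2^{O(n^2\log n)}$ terms, as in type $A$. Theorem 1 is wasteful for thin shapes, such as one long row. Theorem 2 has the right order for every shape, but its terms need not be positive.

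The main idea concerns the order in which $\mu$ is built. The usual recursion adds the longest column last. The rows that grow together then have different lengths, and in type $C$ they must cross one another pairwise. We add the longest column first. The rows that grow together are then equal, so the polynomial is symmetric in them. They can cross another row, or send one member off a wall, at the cost of a single entry.

We use the intertwiner method of [Sa, RY]. Lemma 5 is a form of the known type $A$ compression mechanism [L1, GR, CGR], which corresponds to fusion in vertex models [BW]. The new ingredients are the reflection identity (Lemma 6) and the two ways of building $\mu$ in Sections 5 and 6.

## 2. Definitions and statements

### 2.1 Koornwinder polynomials

Let $n\ge2$. We work over $\mathbb Q(q,t,a,b,c,d)$ and put
$$t_0=-cd/q,\quad t_1=\dots=t_{n-1}=t,\quad t_n=-ab,\quad \kappa=t_0t_n,\quad A=-a-b,\quad C=-c-d.$$
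On Laurent polynomials in $x_1,\dots,x_n$, let $s_i$ exchange $x_i$ and $x_{i+1}$ for $0<i<n$. Let $s_n$ send $x_n\mapsto1/x_n$, and let $s_0$ send $x_1\mapsto1/(qx_1)$. Define $T_i=1+\varphi_i\,(s_i-1)$, where
$$\varphi_0=\frac{(1-cx_1)(1-dx_1)}{1-qx_1^2},\qquad \varphi_i=\frac{x_i-tx_{i+1}}{x_i-x_{i+1}},\qquad \varphi_n=\frac{(x_n-a)(x_n-b)}{x_n^2-1}.$$
For $1\le i\le n$ put
$$Z_i=t^{i-n}\,T_{i-1}^{-1}\cdots T_1^{-1}\,T_0T_1\cdots T_{n-1}T_nT_{n-1}\cdots T_i .$$
Let $W=\langle s_1,\dots,s_n\rangle$, and define $T_w$ by a reduced word for $w\in W$.

List the integers as $m_0,m_1,m_2,\ldots=0,1,-1,2,-2,\dots$, and call $e$ the *level* of $m_e$. For $\nu\in\mathbb Z^n$, the *rank* $\rho_i(\nu)$ is the number of $j$ satisfying one of the following:

* $\nu_j$ has smaller level than $\nu_i$;
* $\nu_j=\nu_i>0$ and $j<i$;
* $\nu_j=\nu_i\le0$ and $j>i$.

Set
$$z_i(\nu)=\begin{cases}\kappa\, q^{\nu_i}t^{\rho_i(\nu)}&\nu_i>0,\\ q^{\nu_i}t^{-\rho_i(\nu)}&\nu_i\le0.\end{cases}$$
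Note that $z_{i+1}(\nu)=t\,z_i(\nu)$ whenever $\nu_i=\nu_{i+1}$.

The group $W$ acts on $\mathbb Z^n$ as usual, and we put $s_0\nu=(1-\nu_1,\nu_2,\dots,\nu_n)$. On vectors $z$, let $s_i$ exchange $z_i$ and $z_{i+1}$ for $0<i<n$, let $s_n$ send $z_n\mapsto\kappa/z_n$, and let $s_0$ send $z_1\mapsto q\kappa/z_1$.

We use the following standard facts, due to Noumi and Sahi. See [Sa] and [St, §§3–5], in particular Theorem 3.2, Lemma 4.6, Remark 4.7 and Theorem 4.8 of [St].

**(K1)** The $T_i$ satisfy the braid relations of type $\widetilde C_n$, and $(T_i-1)(T_i+t_i)=0$. The $Z_j$ commute. For $i\ge1$, $T_i$ commutes with $Z_j$ if $j\ne i,i+1$.

**(K2)** There is a basis $\{E_\nu\}$ of the Laurent polynomials with $Z_iE_\nu=z_i(\nu)E_\nu$, and the vectors $z(\nu)$ are distinct. The coefficient of $x^\nu$ in $E_\nu$ is $1$. For any other monomial $x^\eta$ of $E_\nu$, either $\|\eta\|<\|\nu\|$ in the Euclidean norm, or $\eta\in W\nu$ and $\eta$ is lexicographically larger than $\nu$.

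**(K3)** If $s_i\nu\neq\nu$, then $z(s_i\nu)=s_iz(\nu)$. If $s_i\nu=\nu$, then $s_iz(\nu)$ is not of the form $z(\eta)$.

**(K4)** For a partition $\lambda$, the space $V_\lambda=\operatorname{span}\{E_\nu:\nu\in W\lambda\}$ is stable under $T_0,\dots,T_n$. It contains the monic symmetric Koornwinder polynomial $P_\lambda$.

To compare conventions, substitute $x\mapsto x^{-1}$. Our $T_i$, $Z_i$, $E_\nu$ then become scalar multiples of $T_i^{-1}$, $Y_i^{-1}$, $P_{-\nu}$ in [St], and our $t_i$ is the square of the $t_i$ there. Up to normalization and inversion of the parameters, $T_wE_\mu$ is the polynomial $E^w_\mu$ of [CGR].

### 2.2 Local weights

The *letters* are $1<\dots<n<\bar n<\dots<\bar1$, with $\bar{\bar\jmath}=j$. We write $w\in W$ as a word $w_1\cdots w_n$ in these letters. There are two conventions, one for each wall.

| | right | left |
|---|---|---|
| order $\prec$ | $<$ | reverse of $<$ |
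| *low* letters | unbarred | barred |
| $\chi(j)$ | $1$ | $t^{j-n}x_j$ |
| $\chi(\bar\jmath)$ | $t_n$ | $t_nt^{n-j}x_j^{-1}$ |
| $B$ | $1-t_n$ | $A$ |
| $D$ | $t_n(1-t_0)$ | $t_nC$ |

The other letters are *high*. In both conventions, low letters precede high letters in the order $\prec$. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

Let $S$ be a set of letters, of which $p$ are low. For $u\notin S$ and $v\in S\cup\{u\}$, define
$$\psi_\zeta(u,S;v)=t^{\#\{u'\in S\,:\,u'\prec v\}}\cdot\begin{cases}1&v=u,\\[2pt] \dfrac{(1-t)\,\zeta^{[u\prec v]}}{1-\zeta}&v\in S,\end{cases}\tag{1}$$
$$\psi^\circ_{\zeta,y}(u,S)=\frac{B\,t^p\,\zeta^{[u\text{ low}]}+Dy}{1-\zeta}.\tag{2}$$

### 2.3 Fillings

Fix $\mu\in\mathbb Z^n$ and $w\in W$. Let $l_i$ be the level of $\mu_i$, and let $L=\max l_i\le2\max|\mu_i|$. The *cells* are the $nL$ pairs $(i,e)$ with $1\le i\le n$, $0\le e\le L$ and $e\ne l_i$. Here $i$ is the row and $e$ is the column. A cell is *inner* if $e<l_i$, and *outer* if $e>l_i$.

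A *filling* $\sigma\in\operatorname{Fill}(\mu,w)$ puts one entry in each cell by the following rule, which plays the part of the non-attacking condition. Initially row $i$ holds the letter $w_i$. Treat the columns in the order $e=L,L-1,\dots,0$. In each column, start with an empty set $S$, the *carrier*, and do the following.

1. Visit the rows with $l_i>e$, in increasing order of $i$. Let $u$ be the letter held by row $i$. Choose $\sigma(i,e)\in S\cup\{u,\circ\}$ and move $u$ into $S$. If the entry chosen is a letter $v$, then replace $v$ by $\bar v$ in $S$.
2. Visit the other rows, in decreasing order of $i$ if $e$ is odd and in increasing order if $e$ is even. Let $u$ be the letter held by row $i$. If $l_i=e$, move $u$ into $S$. If $l_i<e$, choose $\sigma(i,e)=v\in S\cup\{u\}$, move $u$ into $S$, and then move $v$ from $S$ to row $i$.
3. Hand the letters of $S$, in increasing order, to the rows with $l_i\ge e$.

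Odd columns use the right convention, and even columns use the left convention. For a cell $(i,e)$, let $u$ and $S$ be the held letter and the carrier just before the entry is chosen. Put $k=|S|$. This number depends only on $\mu$ and the cell.

**An outer cell** with entry $v$ has weight $t^{-k}\psi_\zeta(u,S;v)$, where
$$\zeta=\begin{cases}q^{|m_e-\mu_i|}\,t^{\,n-k-\rho_i(\mu)}&\text{if } m_e,\mu_i \text{ are both}>0\text{ or both}\le0,\\ \kappa\, q^{|m_e-\mu_i|}\,t^{\,n-k+\rho_i(\mu)}&\text{otherwise.}\end{cases}\tag{3}$$

**An inner cell** has weight $M\chi(v)\psi_\zeta(u,S;v)$ if its entry is a letter $v$, and weight $M\psi^\circ_{\zeta,y}(u,S)$ if its entry is $\circ$. Here, with $r=\#\{j:l_j\le e\}$,
$$y=q^{|m_e|}t^{r+k},\qquad\zeta=\kappa\, q^{e+1}t^{2r+k},\qquad M=\begin{cases}t^{-k}t_n^{-1}&e\text{ odd},\\ t^{r}&e\text{ even}.\end{cases}\tag{4}$$

Let $\operatorname{wt}(\sigma)$ be the product of the cell weights. It is a scalar times a Laurent monomial in $x$.

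**Theorem 1.** *For all $\mu\in\mathbb Z^n$ and $w\in W$,*
$$T_wE_\mu=\sum_{\sigma\in\operatorname{Fill}(\mu,w)}\operatorname{wt}(\sigma).$$
*The number of terms is $\prod_{\rm inner}(k+2)\prod_{\rm outer}(k+1)\le(n+1)^{nL}$. Every term has a nonnegative coefficient when*
$$0<q\le1,\quad0<t<1,\quad0<t_0,t_n\le1,\quad \kappa<1,\quad A,C\ge0.\tag{5}$$

**Theorem 2.** *For all $\mu\in\mathbb Z^n$ and $w\in W$, the polynomial $T_wE_\mu$ is an explicit sum over sequences of at most $15|\mu|$ entries, with at most $n+1$ choices for each entry. Each term has one factor $\psi$, $\chi\psi$ or $\psi^\circ$ per entry. There is one overall scalar, which is an explicit product of monomials, binomials and their inverses.*

The sum in Theorem 2 is constructed in Section 6.

## 3. Intertwiners

This section derives known formulas in our normalization. Let $X_i$ be multiplication by $x_i$. For a multiplication operator $g$,
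$$T_i\,g-(s_ig)\,T_i=(1-\varphi_i)(g-s_ig).$$
Also $t_iT_i^{-1}=T_i-1+t_i$. Taking $g=x_i$, $x_n^{-1}$, $x_1^{-1}$ in turn gives
$$T_iX_iT_i=tX_{i+1}\ \ (0<i<n),\qquad X_nT_n+A=t_n(X_nT_n)^{-1},\qquad T_0X_1^{-1}+C=qt_0X_1T_0^{-1}.\tag{6}$$
Put
$$U=X_1T_0^{-1}Z_1=t^{1-n}X_1T_1\cdots T_n\cdots T_1 .$$
By the braid relations, $U$ commutes with $T_2,\dots,T_n$. By (6),
$$T_{j-1}\cdots T_1\,U=t^{j-n}X_j\,T_j\cdots T_n\cdots T_1.\tag{7}$$
For $j=n$, this shows that $U$ is conjugate to $X_nT_n$. Hence $U(U+A)=t_n$. For $j=2$, it shows that $T_1UT_1^{-1}$ commutes with $T_0$. Thus $U$ commutes with $T_1^{-1}T_0T_1$, and therefore with $Z_2,\dots,Z_n$.

Let $G=T_n$ at the right wall and $G=U+A$ at the left wall. For $0<i<n$, put
$$\tau_i(\zeta)=T_i+\frac{(1-t)\zeta}{1-\zeta}.$$

**Lemma 3.** *For $w\in W$,*
$$T_w\tau_i(\zeta)=t^{[w_i>w_{i+1}]}\,T_{ws_i}+\frac{(1-t)\zeta^{[w_i<w_{i+1}]}}{1-\zeta}\,T_w.\tag{8}$$
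*Let $v=w_n$ at the right wall and $v=w_1$ at the left wall. Let $w^\flat$ be $w$ with $v$ replaced by $\bar v$. Then*
$$T_wG=\chi(v)\,T_{w^\flat}+B\,[v\text{ high}]\,T_w.\tag{9}$$

*Proof.* The product $T_wT_i$ equals $T_{ws_i}$ if $ws_i$ is longer than $w$, and $t_iT_{ws_i}+(1-t_i)T_w$ otherwise. The first case occurs when $w_i<w_{i+1}$ for $i<n$, and when $w_n$ is unbarred for $i=n$. This proves (8), and (9) at the right wall.

The minimal coset representatives modulo $\langle s_2,\dots,s_n\rangle$ with first letters $j$ and $\bar\jmath$ are $s_{j-1}\cdots s_1$ and $s_j\cdots s_n\cdots s_1$. Since $U$ commutes with $T_2,\dots,T_n$, (7) gives $T_wU=\chi(j)T_{w^\flat}$ whenever $w_1=j$. Multiplying on the right by $U+A$ gives $T_{w^\flat}(U+A)=t_n\chi(j)^{-1}T_w$. These two identities prove (9) at the left wall. ∎

**Lemma 4.** *Let $\nu\in\mathbb Z^n$ and $z=z(\nu)$.*

*(a) If $1\le i\le n$ and $s_i\nu=\nu$, then $T_iE_\nu=E_\nu$.*

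*(b) If $0<i<n$, $\nu_i\ne\nu_{i+1}$ and $\zeta=z_i/z_{i+1}$, then $\tau_i(\zeta)E_\nu=N E_{s_i\nu}$. Here $N=t$ if $\nu_i>\nu_{i+1}$, and $N=(1-t\zeta)(1-\zeta/t)/(1-\zeta)^2$ otherwise.*

*(c) At the right wall, assume $\nu_n>0$ and put*
$$s=s_n,\quad y=z_n/\kappa,\quad\theta=\kappa y^2,\quad N=t_n.$$
*At the left wall, assume $\nu_1\le0$ and put*
$$s=s_0,\quad y=1/z_1,\quad\theta=q\kappa y^2,\quad N=t^{-\rho_1(\nu)}.$$
*In both cases,*
$$\Big(G+\frac{B\theta+Dy}{1-\theta}\Big)E_\nu=N\,E_{s\nu}.$$

*Proof.* We have
$$Z_iT_i=T_iZ_{i+1}+(1-t)Z_i,\qquad Z_{i+1}T_i=T_iZ_i-(1-t)Z_i,$$
$$Z_nT_n=\kappa T_nZ_n^{-1}+(1-t_n)Z_n+t_n(1-t_0),\qquad Z_1(U+A)=q\kappa\, UZ_1^{-1}-t_nC.$$
The first two restate $Z_{i+1}=tT_i^{-1}Z_iT_i^{-1}$. The third is the quadratic relation for $Z_nT_n^{-1}$, which is conjugate to $T_0$. The fourth is the last identity in (6), since $X_1T_0^{-1}=UZ_1^{-1}$.

Apply these relations to $E_\nu$. They show that each left-hand side in (b) and (c) lies in the joint eigenspace for the reflected vector, $s_iz$ or $sz$. By (K2) and (K3), it is a multiple of the stated polynomial.

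In (a) we have $z_i/z_{i+1}=1/t$ if $i<n$, and $z_n=1$ if $i=n$. The same operators then equal $T_i-1$, and the eigenspace is zero by (K3). This proves (a).

It remains to find $N$. Suppose that $0<i<n$ and $\nu_i>\nu_{i+1}$, or that $i=n$ and $\nu_n>0$. The exponents of $T_ix^\eta$ lie on the segment from $\eta$ to $s_i\eta$. So $x^{s_i\nu}$ occurs in $T_ix^\eta$ only if $\|\eta\|>\|\nu\|$ or $\eta\in\{\nu,s_i\nu\}$. By (K2), the only such exponent occurring in $E_\nu$ is $\nu$. The coefficient of $x^{s_i\nu}$ in $T_ix^\nu$ is $t_i$, so $N=t_i$. The other case of (b) follows from
$$\tau_i(\zeta)\tau_i(1/\zeta)=\frac{(1-t\zeta)(t-\zeta)}{(1-\zeta)^2}.$$

At the left wall, let $\nu_1=-m$. The monomial $x^{s_0\nu}$ does not occur in $E_\nu$, and $UE_\nu=z_1X_1T_0^{-1}E_\nu$. By (K2), any exponent of $E_\nu$ that agrees with $\nu$ in positions $2,\dots,n$ has first entry $j$ with $|j|\le m$. For such $j$, the definition of $T_0$ shows that the coefficient of $x_1^m$ in $T_0^{-1}x_1^j$ is $q^m[j=-m]$. Hence $N=z_1q^m=t^{-\rho_1(\nu)}$. ∎

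## 4. Two local identities

Write $f_\nu(w)=T_wE_\nu$. Then $f_0(w)=1$ for every $w$.

A *run* of $\nu$ is a block of equal adjacent entries, not necessarily maximal. We write $m^k$ for a run of $k$ copies of $m$. By Lemma 4(a), permuting the letters of $w$ in the positions of a run does not change $f_\nu(w)$. We may therefore record those letters as a set.

If $|S|=k$ and exactly $j$ letters of $S$ precede $u$, then
$$\sum_{v\in S\cup\{u\}}\psi_\zeta(u,S;v)=t^j+\frac{1-t^j}{1-\zeta}+\frac{\zeta(t^j-t^k)}{1-\zeta}=\frac{1-t^k\zeta}{1-\zeta}.\tag{10}$$

A **crossing move** $\nu\to\nu'$ changes positions $i,\dots,i+k$ in one of two ways, where $m\ne m'$:
$$(m^k,m')\to(m',m^k)\quad\text{(right)},\qquad\qquad(m',m^k)\to(m^k,m')\quad\text{(left)}.$$

**Lemma 5.** *For a crossing move, put $\zeta=z_i(\nu)/z_{i+k}(\nu)$. Suppose that, relative to $\nu'$, the word $w$ has the letter $u$ at the entry $m'$ and the set $S$ on the run. Let $w^v$ be a word which, relative to $\nu$, has $v$ at the entry $m'$ and $(S\cup\{u\})\setminus\{v\}$ on the run, and which agrees with $w$ elsewhere. Then, in the convention named by the move,*
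$$f_{\nu'}(w)=\frac1{N_k}\sum_{v\in S\cup\{u\}}\psi_\zeta(u,S;v)\,f_\nu(w^v),$$
*where*
$$N_k=t^k\ \text{ if }\nu_i>\nu_{i+k},\qquad N_k=\frac{(1-t^k\zeta)(1-\zeta/t)}{(1-\zeta)(1-t^{k-1}\zeta)}\ \text{ if }\nu_i<\nu_{i+k}.$$
*For $k=0$ the move is trivial and we take $N_0=1$.*

*Proof.* Consider a right move. By Lemma 4(b) and (K3),
$$N_kE_{\nu'}=\tau_i(\zeta)\,\tau_{i+1}(t\zeta)\cdots\tau_{i+k-1}(t^{k-1}\zeta)\,E_\nu,$$
where the scalars telescope in the second case.

Write $S=\{u_1\prec\dots\prec u_k\}$ and $S_j=\{u_1,\dots,u_j\}$. We may assume that $w$ reads $u,u_1,\dots,u_k$ in positions $i,\dots,i+k$. Multiply $T_w$ by the factors one at a time, using (8). After $j$ factors, every term has some letter $v\in S_j\cup\{u\}$ in position $i+j$, which we call its current letter. The other letters of $S_j\cup\{u\}$ occupy positions $i,\dots,i+j-1$.

We claim that the terms with current letter $v$ have total coefficient $\psi_\zeta(u,S_j;v)$. This is clear for $j=0$. Put $\theta=t^j\zeta$. By (8), the next factor does one of two things:

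* it keeps $v$ current, with coefficient $t^{[u_{j+1}\prec v]}$;
* it makes $u_{j+1}$ current, with coefficient $(1-t)\theta^{[v\prec u_{j+1}]}/(1-\theta)$.

The first alternative gives the claim for $v\neq u_{j+1}$. If $u\prec u_{j+1}$, then by (10) the total coefficient of $u_{j+1}$ is
$$\frac{(1-t)\theta}{1-\theta}\cdot\frac{1-\theta}{1-\zeta}=t^j\,\frac{(1-t)\zeta}{1-\zeta}.$$
If $u_{j+1}\prec u$, it is
$$\frac{1-t}{1-\theta}\Big(t^j+\theta\,\frac{1-t^j}{1-\zeta}\Big)=t^j\,\frac{1-t}{1-\zeta}.$$
Both agree with (1), so the claim holds. Now take $j=k$ and apply the result to $E_\nu$. All terms with current letter $v$ give the same polynomial $f_\nu(w^v)$.

For a left move, the operator is $\tau_{i+k-1}(\zeta)\cdots\tau_i(t^{k-1}\zeta)$, and we let $w$ read $u_k,\dots,u_1,u$. The current letter now travels to the left. In the reversed order, (8) gives the same two alternatives, so the same argument applies. ∎

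A **reflection move** $\nu\to\nu'$ is one of the following, with $k\ge0$:
$$(\dots,m^{k+1})\to(\dots,-m,m^k),\quad m>0\quad\text{(right)},$$
$$(m^{k+1},\dots)\to(m^k,1-m,\dots),\quad m\le0\quad\text{(left)}.$$

**Lemma 6.** *For a reflection move, take $y,\theta,N$ from Lemma 4(c) and put $\zeta=t^{-k}\theta$. Suppose that, relative to $\nu'$, the word $w$ has the letter $u$ at the new entry and the set $S$ on the run $m^k$. Let $w^{\bar v}$ be $w$ with $v$ replaced by $\bar v$. Then*
$$f_{\nu'}(w)=\frac1{t^kN}\Big(\psi^\circ_{\zeta,y}(u,S)\,f_\nu(w)+\sum_{v\in S\cup\{u\}}\chi(v)\,\psi_\zeta(u,S;v)\,f_\nu(w^{\bar v})\Big).$$

*Proof.* The move consists of $\nu\to s\nu$, as in Lemma 4(c), followed by a crossing move $s\nu\to\nu'$ in the same convention. By (K3), the crossing has parameter $t^{-k}\theta=\zeta$. Its scalar is $N_k=t^k$.

Apply Lemma 5, which brings a letter $v$ to the wall. Then apply Lemma 4(c) and (9). The terms in which $v$ becomes $\bar v$ give the stated sum. In all other terms, the run $m^{k+1}$ carries the set $S\cup\{u\}$, so they are multiples of $f_\nu(w)$. Apart from the factor $1/(t^kN)$, their total coefficient is
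$$\frac{B\theta+Dy}{1-\theta}\sum_v\psi_\zeta(u,S;v)+B\sum_{v\text{ high}}\psi_\zeta(u,S;v).\tag{11}$$

By (10), the first summand is $(B\theta+Dy)/(1-\zeta)$. Let $S$ have $p$ low letters. If $u$ is low, the sum over high $v$ is $\zeta(t^p-t^k)/(1-\zeta)$. If $u$ is high, the sum over low $v$ is $(1-t^p)/(1-\zeta)$, and we subtract this from (10). In both cases,
$$\sum_{v\text{ high}}\psi_\zeta(u,S;v)=\frac{t^p\zeta^{[u\text{ low}]}-\theta}{1-\zeta}.$$
The terms $B\theta$ cancel in (11), which leaves (2). ∎

## 5. Proof of Theorem 1

For $0\le e\le L+1$, let $\eta^{(e)}$ be the subword of $\mu$ formed by the entries of level less than $e$. Let $K_e=\#\{i:l_i\ge e\}$, and put
$$\nu^{(e)}=\begin{cases}(m_e^{K_e},\ \eta^{(e)})&e\text{ odd},\\(\eta^{(e)},\ m_e^{K_e})&e\text{ even}.\end{cases}$$
Then $\nu^{(0)}=0$ and $\nu^{(L+1)}=\mu$.

**The moves from $\nu^{(e)}$ to $\nu^{(e+1)}$.** For odd $e$, the run $m_e^{K_e}$ travels to the right, and we take $i=1,\dots,n$ in turn. For even $e$, it travels to the left, and we take $i=n,\dots,1$.

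* If $l_i<e$, the run crosses the entry $\mu_i$.
* If $l_i=e$, the run leaves its trailing entry behind, to serve as $\mu_i$. This does not change the vector.
* If $l_i>e$, nothing happens.

The run now has length $K_{e+1}$ and touches the wall, and the other entries form $\eta^{(e+1)}$. Reflection moves with $k=K_{e+1}-1,\dots,0$ then produce $\nu^{(e+1)}$.

**Parameters of the crossings.** Suppose that a run of length $k\geq 1$ is about to cross $\mu_i$. All entries have level at most $e$, and the entries of level $e$ outside the run are behind it. So the run has ranks $n-k,\dots,n-1$, and its trailing entry has rank $n-k$. The entries of level less than $e$ form the subword $\eta^{(e)}$, so the entry $\mu_i$ has rank $\rho_i(\mu)$. Thus the parameter in Lemma 5 is (3). Moreover, $m_e>\mu_i$ for odd $e$ and $m_e<\mu_i$ for even $e$. Hence $N_k=t^k$.

**Parameters of the reflections.** Suppose that a run of length $k+1$ is about to reflect. The entries of smaller rank than the entry at the wall are the other $k$ entries of the run and the $r=n-K_{e+1}$ entries of $\eta^{(e+1)}$. So the entry at the wall has rank $r+k$. The quantities $y$, $\zeta$ and $1/(t^kN)$ in Lemma 6 are therefore $y$, $\zeta$ and $M$ in (4).

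**The expansion.** For $w\in W$, let $g_e(w)$ be the following value of $f_{\nu^{(e)}}$. For each $i$ with $l_i<e$, place $w_i$ at the entry $\mu_i$ of $\eta^{(e)}$. Place the remaining letters on the run. Then $g_{L+1}(w)=T_wE_\mu$ and $g_0(w)=1$.

Expand $g_{e+1}(w)$ by applying Lemmas 6 and 5 to the moves above, from last to first. Let $S$ denote the set of letters on the travelling run of entries $m_e$.

The reflections come first, with $k=0,1,\dots,K_{e+1}-1$. Each takes one letter $u$ from the run of entries $m_{e+1}$ and adds it to $S$, and then changes the bar on at most one letter of $S$. By symmetry within the run of entries $m_{e+1}$, we may take the letters $u$ in the order of their rows. This is step 1 of the filling rule.

Next come the crossings and the entries left behind, in reverse order. An entry left behind rejoins the run and adds its letter to $S$. A crossing adds the letter at $\mu_i$ to $S$ and puts a letter $v$ from $S$ in its place. This is step 2. Step 3 only chooses an order for the letters on the run of $\nu^{(e)}$.

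Consequently,
$$g_{e+1}(w)=\sum\ (\text{product of the cell weights in column }e)\cdot g_e(w'),$$
where the sum is over the ways of filling column $e$ starting from $w$, and $w'$ is the word held by the rows afterwards. Iterating over $e=L,\dots,0$ proves the formula.

**Count and signs.** An inner cell has $k+2$ choices, an outer cell has $k+1$, and always $k\le n-1$. For an outer cell, $k\le K_e$ and $\rho_i(\mu)<n-K_e$. Hence every $\zeta$ in (3) and (4) has one of the forms
$$q^ht^j\ \ (h,j\ge1),\qquad\qquad\kappa\, q^ht^j\ \ (h\ge1,\ j\ge0).\tag{12}$$
Under (5) we have $0<\zeta<1$ and $B,D\ge0$. So every weight is nonnegative. ∎

## 6. Proof of Theorem 2

Suppose that $\mu$ is reached from $0$ by $R$ crossing and reflection moves. Apply Lemmas 5 and 6 to them from last to first, and use $f_0=1$. This writes $T_wE_\mu$ as a sum over sequences of $R$ entries, each a letter or $\circ$, with at most $n+1$ choices per entry. The terms have the stated form. The overall scalar is the product of the factors $1/N_k$ and $1/(t^kN)$.

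It therefore suffices to construct such a sequence of moves with $R\le15|\mu|$. We build the rows in groups of doubling size.

Let $\lambda_1\ge\dots\ge\lambda_\ell>0$ be the nonzero values $|\mu_i|$. Number the positions of the nonzero entries from $1$ to $\ell$ by weakly decreasing level, breaking ties from left to right. For $2^j\le\ell$, let $I_j$ consist of the positions whose numbers lie in $[2^j,2^{j+1})$. The entries of $\mu$ in $I_j$ have level at most $2\lambda_{2^j}$. Let $\eta_j$ be the subword of $\mu$ on $I_0\cup\dots\cup I_{j-1}$.

**Stage $j$** transforms $(\eta_j,0,\dots,0)$ into $(\eta_{j+1},0,\dots,0)$. Call the $2^j-1$ entries of $\eta_j$ *finished*. Call the first $|I_j|$ zeros *active*, and call the remaining zeros the *reserve*.

In sweep $0$, the active run travels to the left wall. For $e=1,2,\dots$, as long as active entries remain, sweep $e$ is as follows. All active entries are reflected and take the value $m_e$. The active run then travels towards the other wall, by these rules.

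* It crosses each finished entry in one move. If that entry equals $m_e$, no move is needed, and we only rename which entry is finished.
* For each $i\in I_j$ with $l_i=e$, it leaves its trailing entry behind, at the place that $\mu_i$ must occupy among the finished entries. That entry becomes finished.
* To pass the reserve, we let the reserve act as the run and cross the active entries one at a time.

The reserve is passed last in a rightward sweep and first in the following leftward sweep. So all finished entries stay to its left, and the stage ends at $(\eta_{j+1},0,\dots,0)$.

Sweep $0$ uses fewer than $2^j$ moves. Consider a later sweep that starts with $h\le|I_j|\le2^j$ active entries. It uses $h$ reflections, at most $h$ moves for the reserve, and at most $2^j-1+|I_j|-h$ other crossings. The total is less than $3\cdot2^j$. Thus stage $j$ uses at most $2^j+6\cdot2^j\lambda_{2^j}$ moves.

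After the last stage, the run of zeros travels to the left and leaves zeros where $\mu$ requires them. This uses at most $\ell$ moves.

We have $\sum_j2^j\le2\ell$. For $j\ge1$ we also have
$$2^{j-1}\lambda_{2^j}\le\sum_{2^{j-1}<i\le2^j}\lambda_i,$$
so $\sum_j2^j\lambda_{2^j}\le2|\mu|$. Therefore $R\le2\ell+12|\mu|+\ell\le15|\mu|$. ∎

## 7. Consequences

### 7.1 Symmetric polynomials

Let $\lambda$ be a partition with at most $n$ parts. Write $\equiv$ for equality modulo monomials $x^\eta$ with $\|\eta\|<\|\lambda\|$. The span of these monomials is stable under all $T_i$. By (K2), for each $\mu\in W\lambda$ there is a unique $F_\mu\in V_\lambda$ with $F_\mu\equiv x^\mu$. In particular, $F_\lambda=E_\lambda$.

Put $\mu^i=s_i\mu$ for $i\ge1$, and $\mu^0=(-\mu_1,\mu_2,\dots,\mu_n)$. Call $i$ *forward* for $\mu$ in these cases:

* $i=0$ and $\mu_1<0$;
* $0<i<n$ and $\mu_i>\mu_{i+1}$;
* $i=n$ and $\mu_n>0$.

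Computing $T_ix^\mu$ modulo $\equiv$ and using (K4), we find for forward $i$ that
$$T_iF_\mu=t_iF_{\mu^i}\quad(i\ge1),\qquad T_0F_\mu=t_0q^{-\mu_1}F_{\mu^0}.\tag{13}$$
In the same way, $T_iF_\mu=F_\mu$ if $\mu^i=\mu$.

Let $w_\mu$ be the shortest element of $W$ with $w_\mu\lambda=\mu$. Let $t_\mu$ be the product of the $t_i$ over a reduced word for $w_\mu$.

**Corollary 7.** *For every partition $\lambda$ with at most $n$ parts,*
$$F_\mu=t_\mu^{-1}\sum_{\sigma\in\operatorname{Fill}(\lambda,w_\mu)}\operatorname{wt}(\sigma),\qquad\qquad P_\lambda=\sum_{\mu\in W\lambda}F_\mu .$$

*Proof.* Each step from $\lambda$ to $\mu$ along a reduced word for $w_\mu$ is forward. So (13) gives $T_{w_\mu}E_\lambda=t_\mu F_\mu$, and Theorem 1 applies. The second identity holds because $P_\lambda\in V_\lambda$ and $P_\lambda\equiv\sum_{\mu\in W\lambda}x^\mu$. ∎

**Type $C$.** The weights depend on the parameters only through $q,t,t_0,t_n,A,C$. The Macdonald polynomial of type $C_n$ is the case $(a,b,c,d)=(\sqrt t,-\sqrt t,\sqrt{qt},-\sqrt{qt})$ [Ko]. That is,
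$$t_0=t_n=t,\qquad A=C=0.$$
By (12), no denominator vanishes. The symbol $\circ$ now has weight zero in even columns.

If we also put $q=0$, every $\zeta$ vanishes, and so does $y$ in odd columns. Each nonzero term is then a Laurent monomial in $x$ times powers of $t$ and $1-t$. This is a Hall–Littlewood formula of the same form as Lenart's, valid for every $\lambda$.

**Example.** Take type $C_2$, with $\lambda=(1,1)$ and $w=12$. The cells are $(1,0)$ and $(2,0)$. For a nonzero term, the first cell has entry $1$, with weight $x_1/t$. The second has entry $2$, with weight $tx_2$, or entry $\bar1$, with weight $t^2x_1^{-1}(1-t)/(1-qt^3)$. Thus
$$F_{(1,1)}=x_1x_2+t\,\frac{1-t}{1-qt^3}.$$
For $\mu=(1,-1),\,(-1,1),\,(-1,-1)$, the factor $t$ in the constant term is replaced by $1$, $qt^2$, $qt$ respectively. Hence
$$P_{(1,1)}=(x_1+x_1^{-1})(x_2+x_2^{-1})+\frac{(1-t^2)(1+qt)}{1-qt^3}.$$
At $q=t$ this is the character of the five-dimensional representation of $\mathfrak{sp}_4$.

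**Sharpness of Theorem 2.** In type $C_n$ at $q=t$, the polynomial $P_{(m)}$ is the character of $\operatorname{Sym}^m\mathbb C^{2n}$. It has at least $\binom nm$ monomials, and it is a sum of $2n$ polynomials $F_\mu$. So some $T_wE_{(m,0,\dots,0)}$ has at least $\binom nm/(2n)$ monomials. Fixing a large $m$ and letting $n\to\infty$ shows that the constant $15$ cannot be replaced by any constant less than $1$.

### 7.2 The open-boundary multispecies ASEP

This Markov chain has state space $W\lambda$. If $i$ is forward for $\mu$, the transitions $\mu\to\mu^i$ and $\mu^i\to\mu$ have the following rates:

* $\alpha$ and $\gamma$, if $i=0$;
* $1$ and $t$, if $0<i<n$;
* $\beta$ and $\delta$, if $i=n$.

**Corollary 8.** *Let $\alpha,\beta,\gamma,\delta>0$ and $0<t<1$, and assume $\gamma\delta t^j\ne\alpha\beta$ for all integers $j\ge0$. Specialize*
$$q=x_1=\dots=x_n=1,\quad t_0=\frac\gamma\alpha,\quad t_n=\frac\delta\beta,\quad A=\frac{1-t-\beta+\delta}\beta,\quad C=\frac{1-t-\alpha+\gamma}\alpha .$$
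*Then the numbers*
$$\pi(\mu)=t_\mu^{-1}\sum_{\sigma\in\operatorname{Fill}(\lambda,w_\mu)}\operatorname{wt}(\sigma)$$
*satisfy the balance equations. Their sum is nonzero for generic rates, and dividing by it gives the stationary distribution. If $\alpha-\gamma$ and $\beta-\delta$ lie in $[0,1-t]$, then every weight is nonnegative and the sum is positive.*

*Proof.* The link between the $F_\mu$ and the ASEP is due to [Ca, CGGW]. We verify it in our conventions. By (12), the specialization is defined.

At $q=1$ we have $(1-a)(1-b)=(1-t)/\beta$ and $(1-c)(1-d)=(1-t)/\alpha$. So for any Laurent polynomial $f$, at the point $x=(1,\dots,1)$,
$$\alpha(T_0-1)f=(1-t)\,\partial_1f,\qquad(T_i-1)f=(1-t)(\partial_{i+1}-\partial_i)f,\qquad\beta(T_n-1)f=-(1-t)\,\partial_nf.$$
These $n+1$ quantities sum to zero.

Take $f=F_\mu$. By (13) and the quadratic relations, $(T_i-1)F_\mu$ equals

* $t_iF_{\mu^i}-F_\mu$, if $i$ is forward for $\mu$;
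* $F_{\mu^i}-t_iF_\mu$, if $i$ is forward for $\mu^i$;
* $0$, otherwise.

The vanishing sum is therefore the balance equation at $\mu$. The chain is irreducible, so $\pi$ is a multiple of the stationary distribution.

Under the last hypothesis, (5) holds, and every filling without $\circ$ has positive weight. Hence the sum is positive on an open set of rates. Since it is a rational function of the rates, it is generically nonzero. ∎
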